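\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prb}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ot}{\widetilde{O}}

\title{\MakeUppercase{Weak Visibility on Terrains: Complexity and Construction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the shadows that extended light sources cast on a terrain. Let $T$
be a polyhedral terrain with $n$ vertices and let $L$ be a segment or a
triangle above it. The weak visibility map of $L$ separates the points of
$T$ that see some point of $L$ from those that see none. Moet, Knauer and
van Kreveld (2005) showed that its worst-case complexity is $\Omega(n^4)$
and $O(n^5)$.

We close this gap up to a polylogarithmic factor. For both segments and
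triangles, the map has complexity $O(n^4\log^{O(1)}n)$ and can be constructed
within the same time bound. The proof covers the shadow boundary by $O(n^3)$
arcs. It then finds a near-quadratic set of lines in the plane, common to all
faces of $T$, that controls how many of these arcs a segment can cross. No
general position assumption is needed.
\end{abstract}

\section{Introduction}

Let $T$ be a \emph{terrain} with $n$ vertices, that is, the graph of a
continuous function that is linear on each triangle of a triangulated convex
polygon. The \emph{ground} consists of the points on or vertically below $T$.
Two distinct points \emph{see} each other if the open segment between them
avoids the ground. For a set $L\subset\R^3$, the \emph{weak visibility
region} of $L$ is
\[
  V_T(L)=\{p\in T:\mbox{$p$ sees some point of $L$}\}\enspace .
\]
We think of $L$ as a light, call the points of $V_T(L)$ \emph{lit}, and call
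the other points of $T$ \emph{dark}. When $L$ is a segment, $V_T(L)$ is also
the part of the terrain that is surveyed during a straight flight along $L$.
We address two problems.

\begin{prb}[Complexity]
How complex can $V_T(L)$ be when $L$ is a segment or a triangle?
\end{prb}

\begin{prb}[Construction]
Given $T$ and $L$, compute $V_T(L)$.
\end{prb}

On one face of $T$, the boundary of $V_T(L)$ lies on $O(n^2)$ curves of
bounded degree. This gives $O(n^4)$ vertices per face and $O(n^5)$ in total.
We prove that the total over all faces is, up to logarithmic factors, no
larger than the bound for a single face.

\subsection{Sources and Visibility Maps}

A \emph{source} is a point, closed segment or closed triangle that is either
disjoint from the ground or contained in a face of $T$. Let $L$ be a union of
sources. A \emph{visibility map} of $L$ is a subdivision of the faces of $T$,
by algebraic arcs of bounded degree, in which every open two-dimensional cell
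is entirely lit or entirely dark. Its \emph{size} is its number of vertices,
arcs and cells. The \emph{complexity} of $V_T(L)$ is the smallest size of such
a map. Thus features of zero area, which degenerate inputs can produce, are
not counted.

We write $\Ot(\cdot)$ for bounds that omit a factor polylogarithmic in the
input size. A \emph{projection} is always vertical, onto the $xy$-plane.
Running times refer to a real RAM in which operations on a constant number of
polynomials of bounded degree take constant time.

\subsection{Previous Work}

In the plane, Suri and O'Rourke \cite{so86} showed that the region weakly
visible from a segment among $n$ disjoint segments can have complexity
$\Theta(n^4)$, although it is a union of $O(n^2)$ overlapping triangles.
Gudmundsson and Morin \cite{gm10} bounded the overlap in such coverings by
charging triangles to obstacle vertices. We likewise keep overlapping beams
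of light separate and charge them to features of the obstacles.

In three dimensions, Wang and Zhu \cite{wz95} computed the part of one
triangle that is weakly visible from another. On a terrain their algorithm
takes $O(n^6)$ time and $O(n^4)$ space. Moet, Knauer and van Kreveld
\cite{mkk08} studied the map on the whole scene. Among $n$ arbitrary
triangles they proved tight bounds of $\Theta(n^5)$ for a segment and
$\Theta(n^7)$ for a triangle. On a terrain they proved $\Omega(n^4)$ and
$O(n^5)$ for both kinds of source. To our knowledge, neither terrain bound
has been improved since. For two regions of at most $m$ faces each, Moet, van
Kreveld and van Oostrum \cite{mko07} decide in $O(m^3n^4)$ time whether every
point of the first sees a point of the second.

We use two ideas from work on the number of views of a terrain. One is to
describe the rays that pass over a terrain by an envelope of bivariate
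functions, as Halperin and Sharir \cite{hs94} do. The other, from de Berg,
Halperin, Overmars and van Kreveld \cite{bhok97}, is that an arrangement is
small if the lines in some direction meet few of its elements.

\subsection{New Results}

\subsubsection{Complexity}

For a segment or triangle $L$, the complexity of $V_T(L)$ is $\Ot(n^4)$
(Theorem~\ref{thm:size}). With the lower bound of \cite{mkk08}, this shows
that the exponent in Problem~1 is $4$.

The shadow boundary lies on $O(n^3)$ arcs. The main step is to find
$\Ot(n^2)$ lines in the $xy$-plane, called \emph{anchors}, with roughly the
following property: a segment on a face whose projection meets $h$ anchors
crosses $\Ot(n+h)$ arcs. The same anchors serve all faces. We can therefore
cut the whole terrain into $O(n^2)$ triangles in each of which a segment
crosses only $\Ot(n)$ arcs. The bound then follows by counting crossings
within each triangle.

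\subsubsection{Construction}

A visibility map of a segment or triangle can be built in $\Ot(n^4)$
deterministic time (Theorem~\ref{thm:time}), which is worst-case optimal up
to logarithmic factors. The anchors appear only in the analysis. For a union
of $m$ sources, such as a polygonal flight path or a set of $m$ faces of $T$,
the size and time are $\Ot(m^2n^4)$ (Corollary~\ref{cor:many}).

\medskip
Section~\ref{sec:cover} constructs the arcs and anchors for one segment.
Section~\ref{sec:apps} derives the bounds above, and
Section~\ref{sec:summary} lists what remains open.

\section{Covering the Boundary of $V_T(s)$}\label{sec:cover}

In this section $s$ is the relative interior of a non-vertical segment
source. After a rotation about a vertical axis, a translation and a vertical
shear, we have $s=\{q(\tau):\tau\in I\}$, where $q(\tau)=(0,\tau,0)$ and $I$
is a bounded open interval. Cut $T$ along the plane $x=0$ and retriangulate.
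The two halves can be treated independently, so in this section $T$ denotes
the half with $x\ge0$. It has $O(n)$ vertices, none of which lies on $s$.
Edges contained in the plane $x=0$ play no role, and the word \emph{edge}
will exclude them. Thus $s$ meets no edge.

The \emph{ray} $(\tau,\theta,\omega)$ is
$\{(x,\tau+\theta x,\omega x):x\ge0\}$. It lies in the plane
$H_\omega:z=\omega x$, and its projection lies on the \emph{line}
$(\tau,\theta)$ with equation $y=\tau+\theta x$. We call $\omega$
\emph{critical} if $H_\omega$ contains a vertex with $x>0$. For a vertex $v$
and a directed edge $e=(a,b)$, put
\[
  \alpha_v=y_v-\tau-\theta x_v,\qquad
  \beta_v=z_v-\omega x_v,\qquad
  \sigma_e=\alpha_b\beta_a-\alpha_a\beta_b \enspace .
\]
Suppose that $\alpha_a\ge0\ge\alpha_b$ and $\alpha_a\ne\alpha_b$. Then exactly
one point $w$ of $e$ projects onto the line $(\tau,\theta)$. This point, and
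the height of the ray above it, are
\begin{equation}\label{eq:height}
  w=\frac{\alpha_a b-\alpha_b a}{\alpha_a-\alpha_b},\qquad
  \omega x_w-z_w=\frac{\sigma_e}{\alpha_a-\alpha_b}\enspace .
\end{equation}
The ray from $q(\tau)$ through a point $p=(x,y,z)$ with $x>0$ has
$\theta=(y-\tau)/x$ and $\omega=z/x$. For this ray,
\begin{align*}
  x\alpha_v&=(y_v-\tau)x-(y-\tau)x_v,\\
  x\sigma_e&=(y_b-\tau)(xz_a-zx_a)-(y_a-\tau)(xz_b-zx_b)
             +(y-\tau)(x_az_b-x_bz_a).
\end{align*}
We call these $O(n)$ expressions the \emph{test functions}. Each has the form
\begin{equation}\label{eq:test}
  \lambda(p)\,\tau+\mu(p),\qquad\mbox{with $\lambda$ and $\mu$ affine in $p$.}
\end{equation}

\subsection{Pinholes}

For a face $f$, let $I_f$ be the open interval of those $\tau\in I$ for which
$q(\tau)$ is strictly above the plane of $f$. An interior point $p$ of $f$
can see $q(\tau)$ only if $\tau\in I_f$. Faces with $I_f=\emptyset$ are
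therefore dark, and we draw nothing on them.

Let $\tau\in I_f$. The height of the segment $pq(\tau)$ above $T$ is piecewise
linear, with breaks only over edges. Hence $p$ sees $q(\tau)$ exactly when
this segment passes neither through nor below a point of an edge. Let $c(p)$
be the number of connected components of the set of such $\tau$. Then $p$ is
lit if and only if $c(p)>0$.

We call $\tau\in I_f$ \emph{clear} for $p$ if $pq(\tau)$ passes below no point
of an edge. Since the domain of $T$ is convex, this is the same as saying that
the segment avoids the interior of the ground. In particular, being clear is
preserved under limits.

On $f$ we draw the following $O(n)$ \emph{exceptional lines}:
\begin{enumerate}
\item[(a)] the lines whose projections contain a projected edge;
\item[(b)] the intersections of $f$ with the planes $H_\omega$ for critical
  $\omega$;
\item[(c)] for each test function \eqref{eq:test} and each endpoint $t$ of
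  $I_f$, the zero sets of $\lambda$ and of $\lambda t+\mu$, omitting any
  function that vanishes on all of $f$.
\end{enumerate}
The sets in (b) are at most one-dimensional because $I_f\ne\emptyset$. An
interior point of $f$ is \emph{regular} if it lies on no exceptional line.

Let $p$ be regular and let $\tau$ be clear for $p$. A \emph{contact} is an edge
$e$ touched by $pq(\tau)$. By (a) and (b), the point of contact $w$ is interior
to $e$, and we can direct $e=(a,b)$ so that $\alpha_a>0>\alpha_b$, while
$\beta_a$ and $\beta_b$ have opposite signs. For fixed $p$,
\[
  \frac{\partial\sigma_e}{\partial\tau}
  =(\beta_a-\beta_b)\left(\frac{x_w}{x_p}-1\right)\ne0\enspace .
\]
So, for $p'$ near $p$, the function $\sigma_e$ has a unique root $\tau_e(p')$,
which is continuous in $p'$. If $\beta_a>0$, a nearby segment $p'q(\tau')$
passes above $e$ exactly when $\tau'<\tau_e(p')$, and we call $e$ an
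\emph{upper} contact. Otherwise it passes above $e$ exactly when
$\tau'>\tau_e(p')$, and $e$ is a \emph{lower} contact. By compactness, edges
that are not contacts do not obstruct nearby segments.

A \emph{pinhole} of $p$ is a clear value $\tau$ that has both an upper and a
lower contact. Equivalently, it is an isolated point of the set of clear
values. It is \emph{open at $p'$} if
\begin{equation}\label{eq:open}
  \max_{e\text{ lower}}\tau_e(p')<\min_{e\text{ upper}}\tau_e(p')\enspace .
\end{equation}

\begin{lem}\label{lem:local}
Let $p$ be regular. For every $p'\in T$ sufficiently close to $p$, the
difference $c(p')-c(p)$ is the number of pinholes of $p$ that are open at
$p'$. In particular, $c$ is constant near a regular point that has no pinhole.
\end{lem}

\begin{proof}
We examine visibility near $(p,\tau)$ for each $\tau$ in the closure of $I_f$.

Let $t$ be an endpoint of $I_f$. Write each test function as
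$\lambda(p')(\tau'-t)+(\lambda(p')t+\mu(p'))$. By (c), its sign is constant for
$p'$ near $p$ and $\tau'\in I_f$ near $t$. These signs, together with the
position of $p'$ relative to the lines (a), determine which edges the segment
crosses in projection. By \eqref{eq:height}, they also determine whether it
passes above those edges. So visibility is constant there.

Visibility is also constant near a value that is not clear, and near a clear
value without contacts. Only finitely many values remain, since each edge
meets the plane spanned by $p$ and $s$ at most once. If all contacts of such
a value have the same type, it is an endpoint of a visible interval, and this
endpoint moves continuously with $p'$. If it is a pinhole, then nothing near
it is visible from $p$. From $p'$, one interval near it is visible if
\eqref{eq:open} holds, and nothing is visible otherwise. The lemma follows by
compactness.
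\end{proof}

Suppose that $p'$ lies in the same plane $H_\omega$ as $p$, at a small offset
$\delta=y_{p'}-\tau-\theta x_{p'}$ from the ray of a pinhole. For a contact $e$
touched at $w$, we have
\begin{equation}\label{eq:root}
  \tau_e(p')=\tau-\delta\,\frac{x_w}{x_{p'}-x_w}\enspace .
\end{equation}
The fraction increases with $x_w$. Whether the pinhole is open at $p'$
therefore depends only on the sign of $\delta$ and on the order of the upper
and lower contacts along the ray.

\begin{lem}\label{lem:arcs}
There is a family $\Gamma_s$ of $O(n^3)$ points and algebraic arcs of bounded
degree on $T$ such that the pinholes of any regular point $p$ correspond
one-to-one to the members of $\Gamma_s$ that contain $p$. Each arc lies in one
face and is parameterized by $\omega$. Along an arc, the contacts, their types
and their order do not change. The family can be computed in $O(n^4)$ time.
\end{lem}

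\begin{proof}
Fix an ordered pair $(e_1,e_2)$ of edges. Let $\rho(\omega)$ be the ray whose
supporting line passes through the points where the lines of $e_1$ and $e_2$
meet $H_\omega$. Its parameters $\tau(\omega)$ and $\theta(\omega)$ are rational
functions of bounded degree. Pairs for which the ray is never defined are
discarded. Call $\omega$ \emph{good} if
\begin{enumerate}
\item $\omega$ is not critical, and the projection of $\rho(\omega)$ contains
  no projected edge;
\item the ray avoids the interior of the ground until it reaches an interior
  point $p(\omega)$ of a face $f$ with $\tau(\omega)\in I_f$; and
\item on the way to $p(\omega)$, its first upper contact is $e_1$ and its first
  lower contact is $e_2$.
\end{enumerate}
The point $p(\omega)$ is unique, because the ray enters the interior of the
ground there. Distinct contacts are touched at distinct points, so every
pinhole of a regular point arises from exactly one pair and one good value.

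Split the $\omega$-axis at the values where $\rho(\omega)$ is undefined. Split
it also at the zeros and poles of the following functions, omitting those that
vanish identically: all $\alpha_v$, $\beta_v$ and $\sigma_e$, evaluated at
$\rho(\omega)$, and $\tau(\omega)-t$ for every endpoint $t$ of an interval
$I_f$. This gives $O(n)$ points and open intervals.

Within one interval, the projected ray meets a fixed set of projected vertices
and open edges. Their order is fixed by continuity, as they are pairwise
disjoint. Whether the ray passes above, through or below each of them is also
fixed. Hence, if one value in the interval is good, all are, with the same
face and the same contacts. In that case $p(\omega)$ traces an arc of bounded
degree, which is simple because $\omega=z/x$ at $p(\omega)$. A good splitting
value contributes a single point.

There are $O(n^2)$ pairs, and each of the $O(n)$ points and intervals of a
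pair is tested by inspecting one ray in $O(n)$ time.
\end{proof}

\subsection{Anchors}

The edges that can hide $s$ from a point depend on where that point is. We
first express these sets of edges in terms of a small number of common sets.

The \emph{frame} consists of $O(n)$ lines in the $xy$-plane: the line $x=0$,
the lines $x=x_v$ for all vertices $v$, and the lines that contain projected
edges. A \emph{tile} is an open triangle in the domain of $T$ that meets no
line of the frame. It lies under a single face, and we identify it with its
lift to that face. For a directed edge $e=(a,b)$, let
$U_e=\{(\tau,\theta):\alpha_a>0>\alpha_b\}$.

\begin{lem}\label{lem:blocks}
There is a collection of sets of directed edges, called \emph{blocks}, of total
size $O(n\log^2n)$, with the following property. Every tile $R$ has
$O(\log^2n)$ blocks whose union $E_R$ satisfies: if a line $\pi=(\tau,\theta)$
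contains a point $p\in R$ and no projected vertex, then the projected edges
that it crosses to the left of $p$ are exactly those $e\in E_R$ with
$\pi\in U_e$.
\end{lem}

\begin{proof}
The tile $R$ lies in a slab between consecutive lines $x=x_v$. We put both
directions of every edge to the left of this slab into $E_R$, and we omit the
edges to its right. Every other edge spans the slab. If such an edge passes $R$
on the side of larger $y$, then $\pi$ crosses it to the left of $p$ exactly
when $\alpha>0$ at its right endpoint and $\alpha<0$ at its left endpoint. We
include it, directed from right to left. If it passes $R$ on the side of
smaller $y$, we include it with the opposite direction.

The edges to the left of the slab form a prefix of the list of edges sorted by
right endpoint. For the spanning edges, build a segment tree on the $x$-ranges
of the edges, and sort the edges at each node by $y$
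\cite[Section~10.3]{bcko08}. These lists have total size $O(n\log n)$. The
spanning edges on either side of $R$ form $O(\log n)$ prefixes or suffixes of
them. Take as blocks the node sets of a balanced binary tree on each list, once
for each way of directing the edges described above. Every prefix or suffix is
a union of $O(\log n)$ blocks.
\end{proof}

On $U_e$, define
\[
  \varphi_e(\tau,\theta)=\frac{z_w}{x_w}
  =\frac{\alpha_az_b-\alpha_bz_a}{\alpha_ax_b-\alpha_bx_a}\enspace .
\]
This is the value of $\omega$ for which the ray $(\tau,\theta,\omega)$ touches
$e$. It is a quotient of two affine functions. We need two known bounds on
envelopes.

\begin{thm}[\cite{sa95,aes24}]\label{thm:env}
Let $k\ge2$.
\begin{enumerate}
\item The upper or lower envelope of $k$ continuous univariate functions, each
  defined on an interval, any two of which coincide on their common domain or
  agree at most twice, has $O(k\log k)$ pieces.
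\item The upper envelope of $k$ partially defined bivariate semialgebraic
  functions of constant description complexity, in general position, any three
  of whose graphs have at most two common points, has complexity
  $O(k^2\log^7k)$.
\end{enumerate}
\end{thm}

Part~1 is a weak form of the Davenport--Schinzel bound. Part~2 is due to
Agarwal, Ezra and Sharir \cite{aes24}, who prove it with exponent $6+\epsilon$
in place of $7$.

We now work in the $(\tau,\theta)$-plane. The lines through the projection of a
point $v$ form a line $v^*$ in this plane, with equation $\alpha_v=0$. Let
$\mathcal L$ consist of the lines $v^*$ for all vertices $v$, and the two lines
that bound the strip $\overline I\times\R$.

For a closed segment $g=g_0g_1$ in a tile, let $W_g$ be the set of points of the
strip whose lines meet the projection of $g$. This set is compact. The lines of
$\mathcal L\cup\{g_0^*,g_1^*\}$ cut it into open convex polygons, which we call
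the \emph{beams} of $g$. On a beam $\Delta$, each $\varphi_e$ is defined
everywhere or nowhere.

Given a block $B$, call a function $\varphi_e$ with $e\in B$ \emph{essential} in
$\Delta$ if it equals the upper envelope of the functions of $B$ on a nonempty
open subset of $\Delta$. Let $k_B(\Delta)$ be the number of essential functions,
with identical functions counted once. Distinct rational functions agree only
on a nowhere dense set. So, by continuity, the essential functions have the
same upper envelope on $\Delta$ as the whole block.

\begin{lem}\label{lem:anchors}
There is a multiset $X$ of $\Ot(n^2)$ points in the $(\tau,\theta)$-plane such
that, for every segment $g$ in a tile,
\begin{enumerate}
\item the beams of $g$ have $O(n+|X\cap W_g|)$ sides in total, and
\item for every block $B$,\ \
  $\sum_\Delta k_B(\Delta)=O(n\log n+|X\cap W_g|)$, where the sum is over the
  beams of $g$.
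\end{enumerate}
\end{lem}

\begin{proof}
Let $X_0$ contain the intersection point of each non-parallel pair of lines of
$\mathcal L$. Every corner of a beam belongs to $X_0\cap W_g$ or lies on $g_0^*$
or $g_1^*$. This proves Part~1 for any $X\supseteq X_0$. For each block $B$ we
add a multiset $X_B$ of $\Ot(n|B|)$ points. By Lemma~\ref{lem:blocks}, the total
size is $\Ot(n^2)$.

\smallskip\noindent\textbf{Perturbing the block.}
The functions of $B$ need not be in general position, so we approximate them.
For each integer $j\ge1$ and each $e\in B$, choose a generic compact convex
polygon $P_e^j\subset U_e$ with $O(1)$ sides. Do this so that each point of $U_e$
is interior to $P_e^j$ for all large $j$. Then move the endpoints of each
$e\in B$ generically, independently of the other edges, and so little that the
resulting function $\varphi_e^j$ is defined on $P_e^j$ and is within $1/j$ of
$\varphi_e$ there. Restrict $\varphi_e^j$ to $P_e^j$.

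A point common to three of the new graphs represents a line that meets the
$y$-axis and three generic lines. There are at most two such lines. By
Theorem~\ref{thm:env}, the upper envelope therefore projects to a subdivision
with $\Ot(|B|^2)$ two-dimensional regions. Label each point of the plane with
the edge that attains the envelope there. Break ties by a fixed order, and use
a blank label where no function is defined. On any line, two of the functions
coincide or agree at most twice, so the label changes $O(|B|\log n)$ times.

Let $X_B^j$ consist of one point from each region, together with the points at
which the label changes along each line of $\mathcal L$. Its size is
$\Ot(n|B|)$, uniformly in $j$. Pass to a subsequence along which this size is
constant and each point either converges or tends to infinity. Let $X_B$ be the
multiset of finite limits. It does not depend on $g$.

\smallskip\noindent\textbf{Counting labels.}
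Fix $g$. Since $W_g$ is compact, $|X_B^j\cap W_g|\le|X_B\cap W_g|$ for all large
$j$. A function that is essential in $\Delta$ is strictly larger, at some point
of $\Delta$, than all functions of $B$ not identical to it. For large $j$, the
label near that point is an edge with this function. Hence $k_B(\Delta)$ is at
most the number of distinct labels of regions that meet $\Delta$.

A region contained in $\Delta$ contributes a point of $X_B^j$ to $\Delta$. Any
other region that meets $\Delta$ is open and connected, so it contains an open
piece of a side of $\Delta$. The number of labels that occur in this way on a
side is at most one more than the number of label changes on that side. Each
side belongs to at most two beams. The changes on the lines of $\mathcal L$ are
counted by $X_B^j\cap W_g$, and there are $O(n\log n)$ changes on $g_0^*$ and
$g_1^*$. Summing over the beams and using Part~1 proves Part~2.
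\end{proof}

The lines of the $xy$-plane represented by the points of $X$, with their
multiplicities, are the \emph{anchors} of $s$. We can now bound how often the
curves that we have drawn cross a segment.

\begin{lem}\label{lem:stab}
Let $R$ be a tile met by at most $h$ anchors. Let $g\subset R$ be a closed segment
that meets the exceptional lines and the members of $\Gamma_s$ in finitely many
points. Then the number of these points is $\Ot(n+h)$.
\end{lem}

\begin{proof}
Let $f$ be the face that contains $R$. Its exceptional lines contribute $O(n)$
points. By Lemma~\ref{lem:arcs}, it remains to count the regular points of $g$
that have a pinhole.

For a beam $\Delta$ of $g$, form a list $M_\Delta$ with one edge for each
essential function of each block of $R$. Let $k_\Delta$ be $|M_\Delta|$ plus the
number of sides of $\Delta$. Since $|X\cap W_g|\le h$, Lemmas~\ref{lem:blocks}
and~\ref{lem:anchors} give
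\begin{equation}\label{eq:sum}
  \sum_\Delta k_\Delta=O\bigl((n\log n+h)\log^2n\bigr)\enspace .
\end{equation}

\smallskip\noindent\textbf{The lists determine the clear values.}
Let $p\in g$ be regular, let $\tau\in I_f$, and let $(\tau,\theta,\omega)$ be the
ray from $q(\tau)$ through $p$. Suppose that $\pi=(\tau,\theta)$ lies in the
closure of $\Delta$. We claim that $\tau$ is clear for $p$ if and only if
$\sigma_e\ge0$ for all $e\in M_\Delta$.

Choose points $\pi_i\in\Delta$ that converge to $\pi$, and let
$E_\Delta=\{e\in E_R:\Delta\subseteq U_e\}$. For large $i$, the point of the line
$\pi_i$ with abscissa $x_p$ lies in $R$. By Lemma~\ref{lem:blocks}, the edges
crossed to its left are exactly those of $E_\Delta$. Since $p$ is regular, each
$e\in E_\Delta$ has a single point $w_e$ over the limit line $\pi$, and $w_e$ is
to the left of $p$. If $\tau$ is clear, then \eqref{eq:height} gives
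$\sigma_e\ge0$.

Conversely, suppose that $\sigma_e\ge0$ for all $e\in M_\Delta$. Then
$\limsup_i\varphi_e(\pi_i)\le\omega$ for each such $e$. If $x_{w_e}>0$, this
follows from \eqref{eq:height} and continuity. If $x_{w_e}=0$, then $w_e$ is a
vertex strictly below $q(\tau)$, and $\varphi_e(\pi_i)\to-\infty$. The sets
$M_\Delta$ and $E_\Delta$ have the same upper envelope on $\Delta$, so the same
inequality holds for all $e\in E_\Delta$. Hence, for any $\eta>0$ and all large
$i$, the ray $(\pi_i,\omega+\eta)$ passes above every edge that it crosses before
abscissa $x_p$, and it is above $f$ at that abscissa. This initial part of the
ray avoids the interior of the ground. Letting $i\to\infty$ and then $\eta\to0$
shows that $\tau$ is clear, which proves the claim.

\smallskip\noindent\textbf{Each beam changes few times.}
For $p\in g$, let $K_\Delta(p)$ be the set of $\tau$ such that $\pi$ lies in the
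closure of $\Delta$ and $\sigma_e\ge0$ for all $e\in M_\Delta$. By the claim, the
clear values of a regular point $p\in g$ are
\begin{equation}\label{eq:union}
  I_f\cap\bigcup_\Delta K_\Delta(p)\enspace .
\end{equation}
The set $K_\Delta(p)$ is defined by $k_\Delta$ inequalities
$\lambda(p)\tau+\mu(p)\ge0$ of the form \eqref{eq:test}. It is therefore a
bounded closed interval, possibly empty.

Parameterize $g$ affinely. Each inequality gives the lower bound $-\mu/\lambda$
on the part of $g$ where $\lambda>0$, and the same expression as an upper bound
where $\lambda<0$. If $\lambda$ vanishes on all of $g$, the inequality restricts
$p$ to a subsegment. Any two of these bounds coincide or agree at most twice. By
Theorem~\ref{thm:env}, the largest lower bound and the smallest upper bound each
have $O(k_\Delta\log k_\Delta)$ pieces. Comparing them piece by piece, we obtain
$O(k_\Delta\log k_\Delta)$ \emph{breakpoints} on $g$, among which we include
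$g_0$ and $g_1$. Between consecutive breakpoints, $K_\Delta(p)$ is always empty,
always a point, or always a proper interval, and its endpoints move
continuously.

\smallskip\noindent\textbf{Pinholes occur only at breakpoints.}
Suppose that a regular point $p\in g$ has a pinhole $\tau$ and is not a
breakpoint of any beam. As $\tau$ is isolated in \eqref{eq:union}, every
$K_\Delta(p)$ that contains $\tau$ equals $\{\tau\}$, and there is at least one.
For $p'\in g$ near $p$, these sets remain single points near $\tau$, while all
other sets $K_\Delta(p')$ stay away from $\tau$. So every such $p'$ has a pinhole
and lies on a member of $\Gamma_s$. This contradicts the finiteness assumption.

By \eqref{eq:sum}, there are $\Ot(n+h)$ breakpoints in total.
\end{proof}

\section{Applications}\label{sec:apps}

We now return to the whole terrain. Besides the lemmas above, we use the cutting
theorem in its weighted form.

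\begin{thm}[\cite{cf90,m91}]\label{thm:cut}
For any multiset of $N$ lines and any $r\ge1$, the plane can be divided into
$O(r^2)$ possibly unbounded triangles, the interior of each of which meets at
most $N/r$ of the lines.
\end{thm}

We first reduce every source to a constant number of simple \emph{parts}.

Let $t$ be a triangle source. Its \emph{footprint} is the set of points of $T$
that project into the projection of $t$. The footprint is entirely lit by $t$ if
$t$ is disjoint from the ground, and entirely dark if $t$ lies in a face. We
claim that a point $p$ outside the footprint that sees some $q\in t$ also sees a
boundary point of $t$. Intersect $t$ with the vertical plane through $p$ and
$q$. Among the points of this convex set that have the largest slope from $p$,
let $q'$ be the one nearest to $p$. It lies on the boundary of $t$. If $q$ has
the same slope, then $q'$ lies on $pq$. Otherwise every point of the open
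segment $pq'$ is strictly above a point of $pq$ or of $qq'\subseteq t$. In both
cases $p$ sees $q'$.

A triangle can thus be replaced by its sides and its footprint. A vertical
segment can be replaced by its top endpoint. Any other segment is the union of
its two endpoints and its relative interior, and the latter gives one
\emph{segment part} for each of the two halves of $T$ in
Section~\ref{sec:cover}.

For each part we draw curves on $T$ off which being lit is locally constant. For
a segment part, these are the edges of the cut terrain, the exceptional lines
and $\Gamma_s$. They suffice by Lemmas~\ref{lem:local} and~\ref{lem:arcs}. For a
footprint we draw its boundary. A point $q$ lights no interior point of a face
unless it is strictly above the plane of that face. On each such face we draw
the $O(n)$ lines cut out by the planes spanned by $q$ and an edge.

\subsection{Visibility Maps -- Complexity}\label{sec:size}

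Take any constant number of parts, possibly from different sources, and project
their curves and the edges of $T$ onto the plane. We bound the size of the
resulting arrangement.

Split the curves into relatively open arcs that are monotone in one generic
direction. Where arcs overlap along the same algebraic curve, cut them at each
other's endpoints and keep one copy of each portion. This leaves $O(n^3)$ arcs
and points, and any two arcs meet $O(1)$ times.

\smallskip\noindent\textbf{The cutting.}
The segment parts have $N=\Ot(n^2)$ anchors in total. Their frames, together
with the lines through the projected edges of $T$, consist of $F=O(n)$ lines.
Repeat each of these $F$ lines $u=\lfloor N/n\rfloor+1$ times and add the
anchors. This gives at most $(n+F)u$ lines. Apply Theorem~\ref{thm:cut} with
$r=2(n+F)$.

We obtain $O(n^2)$ open triangles, each met by at most $u/2$ lines. None of them
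is met by a repeated line, and each is met by $\Ot(n)$ anchors. So each triangle
$R$ in the domain of $T$ lies under one face. For each segment part, $R$ is
either a tile or lies outside the relevant half of $T$. By
Lemma~\ref{lem:stab}, there is a bound $D=\Ot(n)$ such that a generic segment in
$R$ crosses the arcs at most $D$ times.

\smallskip\noindent\textbf{The number of pieces.}
A \emph{piece} is a connected component of the intersection of an arc with a
triangle $R$. In total, $O(n^3)$ pieces have an end inside their triangle, since
such an end is an endpoint of an arc. To count the others, choose a generic
triangle $R'$ whose closure lies in $R$ and whose interior contains a point of
every piece in $R$. A piece with an end on the boundary of $R$ crosses the
boundary of $R'$, so $R$ has at most $3D$ such pieces. The number of pieces in
all triangles is therefore
\[
  O(n^3)+O(n^2)\cdot3D=\Ot(n^3)\enspace .
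\]

\smallskip\noindent\textbf{The number of crossings.}
Sweep a line over $R$ in the direction of monotonicity. If two pieces intersect,
the sweep line meets both just after the later one begins. Charge the pair to
that later piece, breaking ties arbitrarily. A generic sweep line meets at most
$D$ pieces in $R$, so each piece is charged at most $D$ times. Hence there are
$\Ot(n^3)\cdot D=\Ot(n^4)$ intersecting pairs, each with $O(1)$ intersections.

Now overlay the arcs with the cutting. The sides of the triangles are subdivided
only at corners of triangles, at ends of pieces, and at the $O(n^3)$ points and
arc endpoints. The overlay thus has $\Ot(n^4)$ vertices and edges, and by Euler's
formula it has $\Ot(n^4)$ cells. The arrangement of the curves alone is no
larger, and each of its cells is entirely lit or entirely dark. This proves our
main result.

\begin{thm}\label{thm:size}
Let $T$ be a terrain with $n$ vertices and let $L$ be a union of a constant
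number of sources, for example one segment or one triangle. Then $V_T(L)$ has
complexity $O(n^4\log^{O(1)}n)$.
\end{thm}

\subsection{Visibility Maps -- Construction}

Consider one segment part. We compute $\Gamma_s$ in $O(n^4)$ time by
Lemma~\ref{lem:arcs}. Each arc of $\Gamma_s$ is parameterized by $\omega$, so it
crosses the lines $f\cap H_\omega$ of its face $f$ transversally. These lines are
never parallel to the corresponding ray, because $\tau(\omega)\in I_f$. Each side
of the arc therefore corresponds to a fixed sign of $\delta$ in \eqref{eq:root}.
The order of the contacts is also fixed. So, on a given side, the pinhole is
either open along the whole arc or closed along the whole arc. We determine
which from one ray, in $O(n)$ time per arc. This assigns to the arc a
\emph{jump} in $\{-1,0,1\}$ from one side to the other. When overlapping arcs
are merged, we add their jumps.

Next we build the arrangement of all curves of the part by a plane sweep. By
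Section~\ref{sec:size}, this takes $\Ot(n^4)$ time.

It remains to label the cells. The exceptional lines divide the faces into
$O(n^3)$ convex regions. In each region, we evaluate $c$ at one point interior to
a cell. Each edge hides an interval of $s$ from that point, so this takes
$O(n\log n)$ time by sorting. We then traverse the cells of the region. By
Lemmas~\ref{lem:local} and~\ref{lem:arcs}, the value of $c$ changes across each
arc by the stored jump. A cell is lit exactly when $c>0$.

A point part has $O(n^3)$ cells, each of which can be tested directly in $O(n)$
time, and a footprint is immediate. Finally, we overlay the maps of the parts by
another sweep and mark a cell as lit if some part lights it.

\begin{thm}\label{thm:time}
Let $T$ be a terrain with $n$ vertices and let $L$ be a union of a constant
number of sources. A visibility map of $L$, with every cell labelled lit or dark,
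can be constructed in $O(n^4\log^{O(1)}n)$ time.
\end{thm}

\subsection{Visibility Maps -- Many Sources}

A union of $m$ sources has $O(m)$ parts. By Section~\ref{sec:size}, the overlay of
the maps of any two parts has size $\Ot(n^4)$. Every crossing in the overlay of
all the maps already occurs in one of these $O(m^2)$ pairwise overlays. We build
the full overlay by a plane sweep, keeping for each cell the number of parts that
light it.

\begin{cor}\label{cor:many}
Let $T$ be a terrain with $n$ vertices and let $L$ be a union of $m$ sources. Then
$V_T(L)$ has complexity $\Ot(m^2n^4)$, and a labelled visibility map of $L$ can be
constructed in $\Ot(m^2n^4)$ time.
\end{cor}

\section{Summary and Conclusions}\label{sec:summary}

The weak visibility map of a segment or triangle on a terrain has worst-case
complexity between $\Omega(n^4)$ and $O(n^4\log^{O(1)}n)$. We have not determined
whether the answer is exactly $\Theta(n^4)$. The extra factors in our bound come
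from the blocks of Lemma~\ref{lem:blocks} and from the envelope bounds of
Theorem~\ref{thm:env}.

We also do not know the correct dependence on the number of sources.
Corollary~\ref{cor:many} lets every pair of sources contribute about $n^4$
vertices, although most of these may be lit by a third source. Finally, our
algorithm builds all of $\Gamma_s$, including arcs that are lit on both sides.
An algorithm whose running time depends on the size of the shadow boundary
itself would be more useful on the terrains that occur in practice.

\end{document}
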